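\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\val}{val}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}

\title{Nash Equilibria in Stochastic Games:\\
Two Players Suffice for Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding whether a turn-based stochastic game with
$\omega$-regular objectives has a Nash equilibrium whose payoff lies between
two thresholds. Ummels and Wojtczak proved it decidable when every player is
prescribed payoff $0$ or~$1$, and conjectured it to be decidable for
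two-player games. Undecidability was known for ten players, and for five if
strategies are pure. First, we refute the conjecture: the problem is
undecidable for one fixed two-player game with reachability objectives, also
for pure, finite-state or subgame-perfect equilibria. Second, we show that
\emph{every} non-trivial choice of thresholds that allows two players a
non-binary payoff gives an undecidable problem. Together with an algorithm for
one such player, this classifies all binary thresholds and all lower
thresholds by decidability.
\end{abstract}

\section{Introduction}

In a \emph{stochastic multiplayer game}, several players and chance take turns
in building an infinite path through a finite graph. Each player has an
objective, which is a set of paths, and her payoff is the probability that it
is met. Such games model systems whose components pursue goals of their own
in a random environment, and their \emph{Nash equilibria} describe the
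behaviour from which no component wants to depart.

For $\omega$-regular objectives an equilibrium always exists
\cite{CJM04,UW11}, but it may be a poor one. Ummels and Wojtczak
\cite{UW09a,UW09b} therefore studied the problem $\NE$: given a $k$-player
game and thresholds $\bar x,\bar y\in[0,1]^k$, is there an equilibrium with a
payoff between $\bar x$ and~$\bar y$? Call player~$i$ \emph{pinned} if
$x_i=y_i\in\{0,1\}$, and \emph{free} otherwise. The main theorem of
\cite{UW09b} says that $\NE$ is decidable when all players are pinned. It was
conjectured in \cite{UW09a}, and suggested again in \cite{UW09b,UW11}, that
$\NE$ is also decidable when there are only two players.

In this paper, we examine how far decidability extends. First, we show that
$\NE$ is undecidable for two players. This holds for a fixed game with
reachability objectives that ends almost surely however it is played. The
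number of players is optimal, since in a one-player game the only equilibrium
payoff is the value. Second, we fix $k\geq2$ and thresholds that exclude at
least one payoff vector, and we prove the following.
\begin{enumerate}
\item If at least two players are free, then $\NE$ is undecidable
(Theorem~\ref{thm:free}).
\item If exactly one player is free and her upper threshold is~$1$, then
$\NE$ is decidable, in \textsc{PSpace} for Muller objectives
(Theorem~\ref{thm:dec}).
\item If exactly one player is free and her upper threshold is below~$1$, then
$\NE$ is at least as hard as the target discounted-sum problem
(Proposition~\ref{prop:tds}).
\end{enumerate}
For example, the existence of an equilibrium in which player~$0$ wins almost
surely is decidable for two players and undecidable for three. We do not
settle decidability in the third case; that of the target discounted-sum
problem is itself open \cite{BHO15,BGRRV26}.

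\subsubsection*{Related Work}

Ummels and Wojtczak proved undecidability for pure equilibria with nine
players \cite{UW09a}, for finite-state equilibria with fourteen, and for
arbitrary equilibria with ten \cite{UW11}. Das et al.\ \cite{DKMTW15} lowered
the first two numbers to five. For arbitrary equilibria, ten is still the bound
quoted by Brice, Henzinger and Thejaswini \cite{BHT26}, who solve an
approximate version of the problem. Bouyer, Markey and Stan \cite{BMS14}
obtained undecidability with three players in the different model of
concurrent games.

We borrow several ideas. From \cite{UW09a,UW11} come the representation of a
counter by the number of turns through a stochastic loop, and the use of exits
for two players with opposed payoffs to bound a payoff from both sides. Two
opposed players also drive the reduction in \cite{BMS14}. Describing equilibria
by self-generating sets of payoffs is the method of Abreu, Pearce and
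Stacchetti \cite{APS90}. The reduction in \cite{UW11} gives each counter its
own players. Our new ingredient is a rigidity property of alternating series
(Lemma~\ref{lem:rigid}), by which a single equation between real numbers checks
both counters at all steps. Our algorithm is a modest extension of the one in
\cite{UW09b}; the case where all pinned players have to win corresponds to the
positive-one fragment in Ummels's thesis \cite{U10}.

\section{Preliminaries}

We use the model of \cite{UW09b}. A \emph{stochastic multiplayer game (SMG)}
$\G$ has players $0,\dots,k-1$ and a finite directed graph with vertex set~$V$
in which every vertex has a successor. Each vertex either belongs to a player
or is \emph{stochastic}, and then carries a rational distribution whose support
is its set of successors. Player~$i$ has an $\omega$-regular objective
$\Win_i\subseteq V^\omega$. A one-player SMG is a \emph{Markov decision process
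(MDP)}.

\subsubsection*{Strategies and strategy profiles}

Fix an initial vertex $v_0$. A \emph{history} is a finite path from~$v_0$. A
\emph{strategy} of player~$i$ maps each history that ends in one of her
vertices to a distribution on the successors. It is \emph{pure} if it never
randomises, and \emph{finite-state} if it is pure and computed by a finite
automaton. A \emph{profile} $\bar\sigma$, which consists of one strategy per
player, induces a measure $\Pr^{\bar\sigma}_{v_0}$ on $V^\omega$. Its
\emph{payoff} is $(\Pr^{\bar\sigma}_{v_0}(\Win_i))_{i<k}$. For a history $xv$,
the \emph{residual profile} $\bar\sigma[x]$ plays from~$v$ as $\bar\sigma$ does
after~$xv$. We call its payoff from $v$ the \emph{payoff after~$xv$}.

\subsubsection*{Objectives}

A \emph{Muller objective} lists the sets of vertices that may occur as the set
of vertices visited infinitely often. Taking the product with deterministic
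automata turns arbitrary $\omega$-regular objectives into Muller objectives, so
we assume throughout that objectives have this form.

A vertex is \emph{terminal} if it is its own only successor. In a \emph{simple}
SMG \emph{(SSMG)}, each objective is to reach a given set of terminal vertices.
An SSMG is \emph{stopping} if every profile reaches a terminal vertex almost
surely. For rational $\bar z\in[0,1]^k$, the \emph{lottery $\bar z$} is a
stochastic vertex with terminal successors from which each player~$i$ wins
with probability~$z_i$ (say, independently of the others).

\subsubsection*{Values and end components}

The \emph{value} $\val_i(v)$ is the supremum of the payoffs that player~$i$ can
guarantee from~$v$ against all strategies of the others. An \emph{end
component} is a non-empty, strongly connected set of vertices that contains a
successor of each of its vertices and all successors of its stochastic
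vertices. We need three known facts; see \cite{UW09b} for an overview.

\begin{fact}[\cite{M98,CAH05,C07}]\label{fact:value}
Player~$i$ has a finite-state strategy that guarantees $\val_i(v)$ from
every~$v$, and the other players have finite-state strategies that jointly
hold her to $\val_i(v)$ from every~$v$. For rational $p$, one can decide in
polynomial space whether $\val_i(v)\leq p$.
\end{fact}

\begin{fact}[\cite{A97}]\label{fact:ec}
Under every profile, the vertices visited infinitely often almost surely form
an end component. From each vertex of an end component, some profile stays in
it and almost surely visits all its vertices infinitely often.
\end{fact}

\begin{fact}[\cite{P94}]\label{fact:reach}
In an MDP, the maximal probabilities of reaching a set of vertices are
computable in polynomial time. One pure strategy that depends only on the
current vertex attains them from all vertices.
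\end{fact}

\section{Nash equilibria and their decision problems}

A profile is a \emph{Nash equilibrium} of $(\G,v_0)$ if no player can raise her
payoff by changing her own strategy. It is \emph{subgame-perfect} if
$\bar\sigma[x]$ is a Nash equilibrium of $(\G,v)$ for every history~$xv$. For
fixed rational thresholds $\bar x\leq\bar y$ in $[0,1]^k$, let
$\NE(\bar x,\bar y)$ be the following problem:
\begin{quote}
Given a $k$-player SMG $(\G,v_0)$, does it have a Nash equilibrium whose
payoff $\bar z$ satisfies $\bar x\leq\bar z\leq\bar y$?
\end{quote}
The thresholds are \emph{trivial} if $\bar x=(0,\dots,0)$ and
$\bar y=(1,\dots,1)$. In this case the answer is always yes \cite{CJM04,UW11}.

We will use the following standard observation repeatedly.

\begin{lemma}\label{lem:path}
Let $\bar\sigma$ be a Nash equilibrium and $xv$ a history of positive
probability.
\begin{enumerate}
\item $\bar\sigma[x]$ is a Nash equilibrium of $(\G,v)$. In particular, each
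player~$i$ has payoff at least $\val_i(v)$ after $xv$.
\item If $v$ belongs to player~$i$ and $xvw$ has positive probability, then her
payoffs after $xv$ and after $xvw$ are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
Muller objectives do not depend on finite prefixes. So a profitable deviation
from $\bar\sigma[x]$, carried out after $xv$, would be a profitable deviation
from~$\bar\sigma$. For the second claim, her payoff after $xv$ is a weighted
average of her payoffs after the histories $xvw$ of positive probability. If
these were not all equal, she would gain by moving to the best one.
\end{proof}

\section{Equilibria with two free players}

In this section, we prove the undecidability results. We first describe the
equilibrium payoffs of certain games by systems of rules on real numbers, and
then encode a counter machine in such a system.

\subsection{Characterisation of existence}

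A \emph{guarded system} has finitely many variables. Each variable $X$ has a
\emph{guard}, which is an interval $[l_X,h_X]\subseteq[-1,1]$ with rational
endpoints, and finitely many \emph{rules}
\begin{equation}\label{eq:rule}
X\to b+p_1Y_1+\dots+p_mY_m .
\end{equation}
Here $m\geq0$, the $Y_j$ are distinct variables, $b\in[-1,1]$ is rational, and
the $p_j$ are positive rationals with sum at most~$\frac12$.

A set $E$ of pairs $(X,t)$, with $X$ a variable and $t$ real, is
\emph{self-generating} if each $(X,t)\in E$ satisfies two conditions: $t$ lies
in the guard of $X$, and there are a rule~\eqref{eq:rule} and pairs
$(Y_j,t_j)\in E$ with $t=b+\sum_jp_jt_j$. We say that $X$ \emph{generates} $t$
if $(X,t)$ belongs to a self-generating set, and that it does so
\emph{finitely} if this set can be chosen finite.

We now turn a guarded system into a game. We may assume that
$\sum_jp_j=\frac12$ in every rule: add a variable $O$ with guard $[0,0]$ and
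rule $O\to\frac12O$, and give it the missing weight. Let $k\geq2$, and let
$\bar z\in[0,1]^k$ be rational with $0<z_0,z_1<1$. Put
\[
\eta=\tfrac14\min\{z_0,1-z_0,z_1,1-z_1\},\qquad
\pi(t)=(z_0+\eta t,\;z_1-\eta t,\;z_2,\dots,z_{k-1}).
\]
Apart from lotteries and their terminal vertices, the SSMG $\G(\bar z)$ has a
vertex for each variable $X$, and two vertices $r$ and $\hat r$ for each
rule~$r$ of the form~\eqref{eq:rule}.
\begin{itemize}
\item At $X$, player~$0$ either \emph{proposes} a rule $r$ of $X$ by moving
to~$r$, or \emph{quits} to a lottery that pays $z_0+\eta l_X$ to her and $0$ to
all others.
\item At $r$, player~$1$ either \emph{accepts} by moving to $\hat r$, or
\emph{quits} to a lottery that pays $z_1-\eta h_X$ to her and $0$ to all
others.
\item The stochastic vertex $\hat r$ leads to $Y_j$ with probability $p_j$, and
to the lottery $\pi(2b)$ with probability~$\frac12$.
\end{itemize}
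Each round ends in a lottery with probability at least $\frac12$, so the game
is stopping. Since $\pi$ is affine,
\begin{equation}\label{eq:affine}
\tfrac12\pi(2b)+\sum\nolimits_jp_j\pi(t_j)
=\pi\Bigl(b+\sum\nolimits_jp_jt_j\Bigr).
\end{equation}

\begin{proposition}\label{prop:char}
Let $X$ be a variable of a guarded system.
\begin{enumerate}
\item If $X$ generates $t$, then $(\G(\bar z),X)$ has a pure subgame-perfect
equilibrium with payoff $\pi(t)$. If $X$ generates $t$ finitely, the
equilibrium can be chosen finite-state.
\item If a Nash equilibrium of $(\G(\bar z),X)$ pays players $0$ and $1$ at
least $z_0+z_1$ in total, then its payoff is $\pi(t)$ for some $t$ generated
by~$X$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1.) Take a self-generating set $E\ni(X,t)$. For each of its elements, fix a
witnessing rule and witnessing pairs $(Y_j,t_j)$. Both players keep a memory
state in $E\cup\{\bot\}$, initially $(X,t)$. In a state from~$E$, player~$0$
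proposes the fixed rule and player~$1$ accepts; if chance then picks $Y_j$, the
state becomes $(Y_j,t_j)$. As soon as a player makes any other move, the state
becomes $\bot$ for good. In state~$\bot$, both players always quit. This
profile is pure, and it is finite-state if $E$ is finite.

The payoff from state $(Y,s)$ is $\pi(s)$. Indeed, by~\eqref{eq:affine}, the
supremum over $E$ of the distance between these two vectors is at most half of
itself, and it is finite.

Under every profile, the game lasts more than $m$ further rounds with
probability at most $2^{-m}$. So a profitable deviation can be cut down to
finitely many rounds and then, by backward induction, to a single move after
some history. It remains to rule out single moves.

In state $(Y,s)$, player~$0$ receives $z_0+\eta s$. Quitting would give her
$z_0+\eta l_Y$, which is no more, and proposing another rule would give
her~$0$. Player~$1$ receives $z_1-\eta s$, and quitting would give her
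$z_1-\eta h_Y$, which is no more. In state $\bot$, player~$0$ receives a
positive payoff by quitting and $0$ by proposing. Player~$1$ receives at least
$z_1-\eta$ by quitting. By accepting she receives at most $\frac12(z_1+2\eta)$,
because player~$0$ quits in the next round. As $z_1\geq4\eta$, this is at most
$z_1-\eta$.

(2.) Every lottery $\pi(2b)$ pays the two players $z_0+z_1$ in total, and every
lottery reached by quitting pays them less. Hence, almost surely nobody quits.
The payoff after a history $x$ of positive probability that has not yet
reached a lottery is therefore of the form $\pi(t_x)$. Let $E$ consist of all
pairs $(Y,t_x)$ where $x$ is such a history and ends in the variable~$Y$. It
suffices to show that $E$ is self-generating.

Given such an $x$, choose a rule $r\colon Y\to b+\sum_jp_jY_j$ that is proposed
with positive probability after $x$. By Lemma~\ref{lem:path}, the payoffs of
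player~$0$ after $x$ and after $xr$ agree, so $t_x=t_{xr}$. Player~$0$ can quit
after $x$ and player~$1$ can quit after $xr$, so the same lemma gives
$t_x\geq l_Y$ and $t_{xr}\leq h_Y$. Finally, player~$1$ accepts with
probability~$1$, so \eqref{eq:affine} yields
$t_x=b+\sum_jp_j\,t_{xr\hat rY_j}$.
\end{proof}

\subsection{Simulating a counter machine}

Let $\rho=\frac1{16}$ and $P=\{0\}\cup\{\rho^e:e\in\N\}$, where $0\in\N$. Call
a sequence $(u_j)_{j\in\N}$ of non-negative reals \emph{rigid} if its
\emph{terms} $a_j=u_j+u_{j+1}$ lie in $P$, and $a_j\neq a_{j+1}$ unless both
are~$0$. One should think of $u_j$ as the alternating sum
$a_j-a_{j+1}+a_{j+2}-\cdots$.

\begin{lemma}\label{lem:rigid}
\leavevmode
\begin{enumerate}
\item If $(u_j)$ is rigid with terms $a_j$, then
$\frac{15}{16}a_j\leq u_j\leq a_j$ for all $j$.
\item If $(u_j)$, $(u'_j)$ and $(w_j)$ are rigid and $u_0+u'_0=2w_0$, then the
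three sequences have the same terms.
\end{enumerate}
\end{lemma}
\begin{proof}
(1.) By non-negativity, $u_j\leq a_j$ and $u_{j+1}\leq a_j$. Suppose that
$a_{j+1}>a_j$ for some~$j$. Then $a_j\leq\rho a_{j+1}$, and so
\[
a_{j+2}\geq u_{j+2}=a_{j+1}-u_{j+1}\geq a_{j+1}-a_j>\rho a_{j+1}.
\]
Since $a_{j+2}$ lies in $P$ and differs from $a_{j+1}$, we get
$a_{j+2}>a_{j+1}$. By induction, $P$ contains an infinite strictly increasing
sequence, which is false. Hence $a_{j+1}\leq a_j$, and therefore
$a_{j+1}\leq\rho a_j$, for all $j$. It follows that
$u_j=a_j-u_{j+1}\geq a_j-a_{j+1}\geq\frac{15}{16}a_j$.

(2.) Assume that $u_j+u'_j=2w_j$, and let $a,a',c$ be the $j$th terms of the
three sequences. If $a>c$, then $u_j\geq\frac{15}{16}a>\frac2{16}a\geq2c\geq
2w_j$, a contradiction. So $a\leq c$, and likewise $a'\leq c$. If $a<c$ or
$a'<c$, then $u_j+u'_j\leq\frac{17}{16}c<\frac{30}{16}c\leq2w_j$, again a
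contradiction. Thus $a=a'=c$, which implies $u_{j+1}+u'_{j+1}=2w_{j+1}$. The
claim follows by induction.
\end{proof}

A \emph{two-counter machine} has finitely many states, an initial state $q_0$,
and finitely many transitions between states. Each transition increments one
of two counters, decrements it, or tests it for zero. A decrement is enabled
only if the counter is positive, and a test only if it is zero. An
\emph{$n$-run} is an infinite sequence of configurations and enabled
transitions that starts in $q_0$ with both counters equal to~$n$.

By Minsky's theorem \cite{M61}, for every partial computable $f$ there is a
deterministic machine that, started with counters $(2^e,0)$, stops with
counters $(2^{f(e)},0)$ if $f(e)$ is defined, and runs forever otherwise. Let
$f(e)$ be the output of the $e$th program on input~$e$. We fix a machine $\M$
that empties its second counter and then runs Minsky's machine for $f$. If the
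result is $f(e)=0$, it gets stuck; after any other result, it increments and
decrements a counter in turn forever. Let
\[
H=\{n:\M\text{ has no $n$-run}\},\qquad
L=\{n:\M\text{ has an ultimately periodic $n$-run}\}.
\]
Then $2^e\in H$ iff $f(e)=0$, and $2^e\in L$ if $f(e)=1$. By the usual diagonal
argument, no decidable set contains $L$ and avoids $H$, and $\N\setminus H$ is
not recursively enumerable.

After doubling the states, we may assume that each state $q$ has a sign
$s(q)\in\{1,-1\}$, that $s(q_0)=1$, and that every transition changes the sign.
In particular, consecutive transitions of a path are distinct. We identify the
transitions with the numbers $1,\dots,N$, put $\lambda=\rho^N$, and write
$d_i(\delta)\in\{-1,0,1\}$ for the effect of transition $\delta$ on
counter~$i$. Note that a number $\rho^\delta\lambda^e$ with
$1\leq\delta\leq N$ and $e\in\N$ determines both $\delta$ and~$e$.

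The guarded system of $\M$ has four variables $S,D,T_1,T_{-1}$ with guard
$[-1,1]$. For each state $q$, it also has variables $K_q,C^1_q,C^2_q$, whose
guard is $[0,1]$ if $s(q)=1$ and $[-1,0]$ if $s(q)=-1$. The rules of the first
four variables are
\begin{gather*}
S\to\tfrac1{16}C^1_{q_0}+\tfrac1{16}C^2_{q_0}+\tfrac14D,\qquad
D\to\lambda D,\qquad D\to1+\tfrac12K_{q_0},\\
T_s\to\lambda T_s,\qquad T_s\to s\qquad(s=\pm1).
\end{gather*}
For each transition $\delta$ from $q$ to $q'$, with $s=s(q)$, and for $i=1,2$,
we add
\begin{align*}
K_q&\to-s\rho^\delta+\lambda^2K_{q'},\\
C^i_q&\to\lambda^{2-d_i(\delta)}C^i_{q'}+
\begin{cases}
s\rho^\delta&\text{if $\delta$ tests counter $i$,}\\
\rho^\delta\lambda T_s&\text{if $\delta$ decrements counter $i$,}\\
\rho^\delta T_s&\text{otherwise.}
\end{cases}
\end{align*}
In every rule, the coefficients of the variables sum to at most~$\frac12$.

Intuitively, each of $K$, $C^1$ and $C^2$ writes a path of $\M$ as an
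alternating series. The variable $K$ is a clock that advances by the factor
$\lambda^2$ in each step. The lag of $C^i$ behind the clock is the content of
counter~$i$, and $C^i$ must make up for it with the help of $T_s$ in order to
match the clock's term.

\begin{lemma}\label{lem:sim}
$S$ generates $\lambda^n/4$ iff $n\notin H$. If $n\in L$, it does so finitely.
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Consider an $n$-run with configurations $(q_j,c^1_j,c^2_j)$ and
transitions $\delta_j$. Define
\[
W_j=\sum_{m\geq j}(-1)^m\rho^{\delta_m}\lambda^{2(m-j)},
\quad\text{so that}\quad W_j=(-1)^j\rho^{\delta_j}+\lambda^2W_{j+1}.
\]
The summands alternate in sign and decrease in absolute value, so
$(-1)^jW_j\in[0,1]$. Let $E$ consist of the following pairs:
\begin{itemize}
\item $(S,\lambda^n/4)$, and $(D,\lambda^m(1-W_0/2))$ for $0\leq m\leq n$;
\item $(K_{q_j},-W_j)$ and $(C^i_{q_j},\lambda^{c^i_j}W_j)$ for $j\in\N$ and
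$i=1,2$;
\item $(T_s,s\lambda^c)$ for $s=\pm1$ and all $c\in\N$ with
$c\leq\sup_{i,j}c^i_j$.
\end{itemize}
All guards are respected, since $s(q_j)=(-1)^j$. The pairs for $D$, $K_{q_j}$
and $T_s$ have obvious witnesses. The pair for $S$ is witnessed by
\[
\tfrac14\lambda^n=\tfrac1{16}\lambda^nW_0+\tfrac1{16}\lambda^nW_0
+\tfrac14\lambda^n(1-W_0/2).
\]
For $C^i_{q_j}$, we use $c^i_{j+1}=c^i_j+d_i(\delta_j)$ to obtain
\[
\lambda^{c^i_j}W_j=\lambda^{2-d_i(\delta_j)}\cdot\lambda^{c^i_{j+1}}W_{j+1}
+(-1)^j\rho^{\delta_j}\lambda^{c^i_j}.
\]
This is an instance of the rule for $\delta_j$, because $c^i_j=0$ if $\delta_j$
tests counter~$i$, and $c^i_j\geq1$ if it decrements it. So $E$ is
self-generating, and it is finite if the run is ultimately periodic.

$(\Rightarrow)$ Unfolding the rules shows that $T_s$ generates only numbers
$s\lambda^c$ with $c\in\N\cup\{\infty\}$, where $\lambda^\infty=0$. Likewise,
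$D$ generates only $0$ and numbers $\lambda^m(1+\kappa/2)$ where $m\in\N$ and
$K_{q_0}$ generates $\kappa\in[-1,0]$. If $S$ generates $\lambda^n/4$, then
\begin{equation}\label{eq:start}
t^1_0+t^2_0+4g=4\lambda^n
\end{equation}
for some numbers $t^i_0$ generated by $C^i_{q_0}$ and $g$ generated by $D$.

Fix $i\in\{1,2\}$ and unfold the witnesses for $t^i_0$. We obtain a path
$\delta^i_0,\delta^i_1,\dots$ of transitions from $q_0$, reals $t^i_j$, and
numbers $c^i_j\in\N\cup\{\infty\}$ such that
\[
t^i_j=\lambda^{2-d_i(\delta^i_j)}\,t^i_{j+1}
+(-1)^j\rho^{\delta^i_j}\lambda^{c^i_j}.
\]
Moreover,
\begin{equation}\label{eq:enabled}
c^i_j=0\text{ if $\delta^i_j$ tests counter $i$},\qquad
c^i_j\geq1\text{ if $\delta^i_j$ decrements it}.
\end{equation}
Put $e^i_j=\sum_{m<j}(2-d_i(\delta^i_m))$ and
$u^i_j=(-1)^j\lambda^{e^i_j}t^i_j$. The guards give $u^i_j\geq0$, and
\begin{equation}\label{eq:counter}
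u^i_j+u^i_{j+1}=\rho^{\delta^i_j}\lambda^{e^i_j+c^i_j}.
\end{equation}
As consecutive transitions are distinct, $(u^i_j)_j$ is rigid. By the first
part of Lemma~\ref{lem:rigid}, the number $t^i_0=u^i_0$ is either at most
$\lambda^n$ or at least $15\lambda^n$. Hence
$t^1_0+t^2_0\notin[3\lambda^n,4\lambda^n]$.

By \eqref{eq:start}, it follows that $\lambda^n/4<g\leq\lambda^n$. So
$g=\lambda^m(1+\kappa_0/2)$ for some $\kappa_0$ generated by $K_{q_0}$. Since
$\lambda^m/2\leq g\leq\lambda^m$ and $\lambda\leq\frac1{16}$, we have $m=n$.
Unfolding the witnesses for $\kappa_0$ yields a path $\delta_0,\delta_1,\dots$
from $q_0$ and reals $\kappa_j$ with
$\kappa_j=(-1)^{j+1}\rho^{\delta_j}+\lambda^2\kappa_{j+1}$. The numbers
$w_j=(-1)^{j+1}\lambda^{n+2j}\kappa_j$ satisfy
\begin{equation}\label{eq:clock}
w_j+w_{j+1}=\rho^{\delta_j}\lambda^{n+2j}.
\end{equation}
They tend to $0$ and the right-hand sides decrease, so each $w_j$ is the sum of
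an alternating series with decreasing terms and is non-negative. Thus $(w_j)$
is rigid too.

Equation~\eqref{eq:start} now reads $u^1_0+u^2_0=2w_0$. By
Lemma~\ref{lem:rigid}, the right-hand sides of \eqref{eq:counter} and
\eqref{eq:clock} agree for all $i$ and $j$. Therefore $\delta^i_j=\delta_j$ and
\[
c^i_j=n+2j-e^i_j=n+\sum_{m<j}d_i(\delta_m).
\]
So $c^i_j$ is the content of counter~$i$ after $j$ steps along the path
$(\delta_j)$. By~\eqref{eq:enabled}, all its transitions are enabled, and we
have found an $n$-run.
\end{proof}

\noindent
\emph{Sign convention for the clock.} The clock enters the rule for $D$ with
the opposite sign to the counters, and its guard is to be read accordingly: in
the system above and in the preceding proof, the stated interval bounds $C^1_q$,
$C^2_q$ and $-K_q$. That is, the guard of $K_q$ itself is $[-1,0]$ if $s(q)=1$
and $[0,1]$ if $s(q)=-1$.

\subsection{Undecidability}

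We can now state the main result of the paper.

\begin{theorem}\label{thm:main}
There is a two-player stopping SSMG $(\G,v_0)$ for which it is undecidable,
given a rational~$p$, whether there is a Nash equilibrium with payoff
$(p,1-p)$; the set of these $p$ is not even recursively enumerable.
Undecidability persists if the equilibrium has to be pure, finite-state,
subgame-perfect, or any combination of these.
\end{theorem}
\begin{proof}
Take the game $\G(\frac12,\frac12)$ for the guarded system of $\M$, with
initial vertex~$S$. Here $\eta=\frac18$, so $\pi(\lambda^n/4)=(p_n,1-p_n)$ for
$p_n=\frac12+\lambda^n/32$. By Proposition~\ref{prop:char} and
Lemma~\ref{lem:sim}, this is the payoff of a Nash equilibrium iff $n\notin H$.
If $n\in L$, it is the payoff of a finite-state subgame-perfect equilibrium.
An algorithm for any of the variants would thus give a decidable set that
contains $L$ and avoids~$H$.
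\end{proof}

If the game is the input, the thresholds may be fixed almost at will.

\begin{theorem}\label{thm:free}
Let $\bar x\leq\bar y$ be non-trivial thresholds with at least two free
players. Then $\NE(\bar x,\bar y)$ is undecidable, even for stopping SSMGs. The
same holds for pure, finite-state and subgame-perfect equilibria.
\end{theorem}
\begin{proof}
Some player $j$ has $[x_j,y_j]\neq[0,1]$. Rename the players so that $0$ and
$1$ are free and $j\neq1$. Choose a rational $\bar z$ between the thresholds
with $0<z_0,z_1<1$. Obtain $\bar z'$ from $\bar z$ by replacing $z_j$ with a
rational in $[0,1]\setminus[x_j,y_j]$. Then $\bar z'$ violates the thresholds,
and $z'_1=z_1$.

Given $n$, extend the guarded system of $\M$ by a variable $R$ with guard
$[0,0]$ and the rule $R\to-\lambda^n/8+\frac12S$. By Lemma~\ref{lem:sim}, $R$
generates nothing if $n\in H$, and it generates $0$ finitely if $n\in L$. Add to
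the resulting game $\G(\bar z)$ an initial vertex at which player~$1$ chooses
between $R$ and the lottery~$\bar z'$.

If $n\in L$, Proposition~\ref{prop:char} gives a finite-state subgame-perfect
equilibrium from $R$ with payoff $\pi(0)=\bar z$. Player~$1$ is then
indifferent at the initial vertex. Letting her move to $R$ gives such an
equilibrium of the whole game.

If $n\in H$, suppose that a Nash equilibrium moves to $R$ with positive
probability. By Lemma~\ref{lem:path}, it continues as a Nash equilibrium
from~$R$ in which player~$1$ receives at least $z'_1=z_1$, and in which
player~$0$, who can quit, receives at least~$z_0$. By
Proposition~\ref{prop:char}, $R$ generates some number, a contradiction. Hence
every Nash equilibrium has payoff~$\bar z'$, and the answer is no.
\end{proof}

Taking $\bar z=(1-\varepsilon,\frac12)$ and $\bar z'=(0,\frac12)$ in this proof
shows that the best equilibrium payoff of a player cannot be approximated
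either. No algorithm separates the two-player games where some equilibrium
pays $1-\varepsilon$ to player~$0$ from those where all equilibria pay her~$0$.

\section{Equilibria with one free player}

Assume now that all players except possibly player~$0$ are pinned. Let $F$ be
the set of plays that, for each $i\neq0$, lie in $\Win_i$ iff $x_i=1$. For
$U\subseteq V$, call a profile \emph{$U$-admissible from $v$} if it gives
$U^\omega\cap F$ probability~$1$ from~$v$. Let $A(U)\subseteq U$ be the set of
vertices from which there is such a profile. For $v\in A(U)$, let $m_U(v)$ be
the supremum of the payoffs of player~$0$ under these profiles.

\begin{lemma}\label{lem:mdp}
$A(U)$ and $m_U$ are computable in polynomial space, and each $m_U(v)$ is
attained by a finite-state $U$-admissible profile.
\end{lemma}
\begin{proof}
Merge all players into one. Let $W$ be $F$ or $F\cap\Win_0$. By
Fact~\ref{fact:ec}, $U^\omega\cap W$ can be achieved almost surely from $v$ iff
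one can almost surely reach, without leaving $U$, an end component
$C\subseteq U$ that satisfies the Muller condition~$W$. The union of these
components can be found in polynomial space by trying all subsets, and then
Fact~\ref{fact:reach} applies. A finite-state strategy suffices, by
Fact~\ref{fact:value} for the MDP in which all vertices outside $U$ are made
terminal and losing. For $W=F$ this computes $A(U)$. Call the set obtained for
$W=F\cap\Win_0$ the \emph{target}.

An admissible profile almost surely stays in $A(U)$, because its residual
profiles after histories of positive probability are admissible. So we may
restrict the MDP to $A(U)$. Let $r(v)$ be the maximal probability of reaching
the target there. By Fact~\ref{fact:ec}, almost every play in
$U^\omega\cap F\cap\Win_0$ visits the target, so $m_U(v)\leq r(v)$.

Conversely, follow the strategy of Fact~\ref{fact:reach} until the play reaches
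the target or a vertex where $r$ vanishes. This happens almost surely, as the
induced Markov chain is finite and can reach the target from all other
vertices. Then switch to a finite-state strategy that almost surely achieves
$U^\omega\cap F\cap\Win_0$ or $U^\omega\cap F$, respectively. The resulting
profile is admissible and pays player~$0$ at least $r(v)$. Hence $m_U=r$.
\end{proof}

\begin{theorem}\label{thm:dec}
Restricted to instances where $y_0=1$ and all players $i\neq0$ are pinned,
$\NE$ is decidable, and it is in \textsc{PSpace} for Muller objectives. If a
suitable equilibrium exists, then so does a finite-state one.
\end{theorem}
\begin{proof}
Define
\begin{align*}
U_0&=\{v:\val_i(v)=0\text{ for all $i\neq0$ with $x_i=0$}\},\\
U_{l+1}&=\{v\in A(U_l):\val_0(v)\leq m_{U_l}(v)\}.
\end{align*}
These sets decrease and reach a limit $U$ within $|V|$ steps. By
Lemma~\ref{lem:mdp} and Fact~\ref{fact:value}, $U$ is computable in polynomial
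space. We claim that a suitable equilibrium exists iff $v_0\in U$ and
$m_U(v_0)\geq x_0$.

$(\Rightarrow)$ Let $Z$ be the set of vertices that the equilibrium visits with
positive probability. After a history of positive probability that ends in $v$,
the residual profile is $Z$-admissible from~$v$. By Lemma~\ref{lem:path}, it
pays each player~$i$ at least $\val_i(v)$. Hence $Z\subseteq U_0$, and
$Z\subseteq U_l$ implies $Z\subseteq U_{l+1}$. So the equilibrium is
$U$-admissible from $v_0$, and $m_U(v_0)\geq x_0$.

$(\Leftarrow)$ Let $\bar\sigma$ be a finite-state $U$-admissible profile that
attains $m_U(v_0)$. After a history of positive probability that ends in~$v$,
it pays $m_U(v)$ to player~$0$, as it could otherwise be improved there. Since
$v\in U$, every player~$i$ receives at least $\val_i(v)$ after this history.

As in \cite{UW09b}, we add threats. All players follow $\bar\sigma$ until some
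player~$i$ first deviates, and the others then switch to the strategies of
Fact~\ref{fact:value} against her. The new profile is finite-state and has the
same payoff. Against it, player~$i$ faces a finite MDP, so it suffices to
consider a pure deviation. The histories at which this deviation first departs
from $\bar\sigma$ are reached with the same probabilities as under
$\bar\sigma$, and the two measures agree on the plays that avoid them. If she
departs at a vertex $v$ by moving to $w$, she receives at most
$\val_i(w)\leq\val_i(v)$, which is no more than $\bar\sigma$ pays her there.
So the new profile is a Nash equilibrium.
\end{proof}

Theorems \ref{thm:free} and~\ref{thm:dec} combine into two complete
classifications. The case $\bar x=\bar y$ of the first one is the decidability
theorem of \cite{UW09b}.

\begin{corollary}
Let $\bar x\leq\bar y$ be non-trivial thresholds.
\begin{enumerate}
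\item If $\bar x,\bar y\in\{0,1\}^k$, then $\NE(\bar x,\bar y)$ is decidable
iff $\bar x$ and $\bar y$ differ in at most one entry.
\item If $\bar y=(1,\dots,1)$, then $\NE(\bar x,\bar y)$ is decidable iff at
most one entry of $\bar x$ is less than~$1$.
\end{enumerate}
\end{corollary}

One case is left. The \emph{target discounted-sum problem}
\cite{BHO15,BGRRV26} asks, given a finite non-empty $\Sigma\subseteq\mathbb Z$
and rationals $\mu\in(0,1)$ and $t$, whether $\sum_{j\geq0}\mu^ja_j=t$ for some
word $a_0a_1\ldots\in\Sigma^\omega$.

\begin{proposition}\label{prop:tds}
Let $k\geq2$, let player~$0$ be the only free player, and let $y_0<1$. Then the
target discounted-sum problem reduces to $\NE(\bar x,\bar y)$.
\end{proposition}
\begin{proof}
As player~$0$ is free, $y_0>0$. For $a\in\Sigma$ put
$a'=y_0+\theta(a-(1-\mu)t)$, with a rational $\theta>0$ so small that all $a'$
lie in $[y_0/2,1]$. A word solves the instance iff
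$(1-\mu)\sum_j\mu^ja'_j=y_0$. Write $\langle p,q\rangle$ for the lottery
$(p,q,x_2,\dots,x_{k-1})$, and consider the following stopping SSMG.
\begin{itemize}
\item At $v_0$, player~$0$ moves to $v$ or to $\langle y_0,1-x_1\rangle$.
\item At $v$, she picks a letter $a$. Player~$1$ then either moves to $w$, or
lets chance return to $v$ with probability $\mu$ and go to
$\langle a',x_1\rangle$ otherwise.
\item At $w$, player~$0$ moves to $\langle y_0/2,1-x_1\rangle$ or to
$\langle0,0\rangle$.
\end{itemize}

Given a solution, let player~$0$ move to $v$, spell out the word, and choose
$\langle0,0\rangle$ at~$w$. Let player~$1$ move to $w$ iff a wrong letter has
been played. The payoff is~$\bar y$. Player~$0$ gains nothing at $v_0$, and a
wrong letter gives her at most $y_0/2$, while the right ones give her at least
that much. A deviation of player~$1$ leads to $\langle0,0\rangle$. So this is a
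Nash equilibrium.

Conversely, take a Nash equilibrium that meets the thresholds. Since
$x_1\in\{0,1\}$, it almost surely avoids the lotteries that pay $1-x_1$ to
player~$1$. By Lemma~\ref{lem:path} it also avoids $w$, where player~$0$ would
choose such a lottery. Her payoff is exactly $y_0$, because she can secure this
amount at~$v_0$. Follow letters $a_0,a_1,\dots$ of positive probability, and let
$s_j$ be her payoff just before she picks~$a_j$. Lemma~\ref{lem:path} gives
$s_0=y_0$ and $s_j=(1-\mu)a'_j+\mu s_{j+1}$. So these letters form a solution.
\end{proof}

\section{Conclusion}

Two players are enough to make $\NE$ undecidable, for mixed, pure and
finite-state strategies alike. The decidability theorem for binary payoffs
survives if one player is given an arbitrary lower threshold, and it fails for
all non-trivial thresholds once two players are free.

Two questions remain. The first is the case of a single free player with an
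upper threshold below~$1$, for instance the existence of an equilibrium with
payoff exactly $(\frac12,1)$. Our reduction does not cover it, because the
guards need a free player on each side, and an algorithm would solve the target
discounted-sum problem. The second is the exact degree of unsolvability of
$\NE$ for games that need not be stopping.

\end{document}
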